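# Variability in Networks of Divergent and Convergent Coupled Ice Streams: Resonance, Robust Chaos and Hyperchaos

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of three coupled ice stream boxes have shown chaotic windows among frequency-locked states when two streams share a reservoir, and no chaos when they share a terminus. We study these volume-conserving Divergent Coupling (DC) and Convergent Coupling (CC) models with any number $N\ge2$ of branches. For both couplings, we prove that on an open set of parameters there is a trapping region in which every trajectory has a positive Lyapunov exponent. The number of positive exponents and the Kaplan–Yorke dimension grow at least linearly with $N$. These properties survive all $C^1$-small changes to the equations, so periodic windows are excluded. The case $N=2$ gives robust chaos in the original three-box models. The proof tunes pairs of branches to a 1:2 resonance and reduces each pair to a Lorenz attractor. It applies in an asymptotic regime of small oscillations, with no switching of the till state.

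## I. Introduction

The speed of an ice stream depends on the water stored in the till beneath it, and that water depends in turn on the ice thickness and on frictional heating. Robel *et al.* [1] (hereafter R13) reduced this feedback to a box model with both steady and oscillatory flow. Kypke *et al.* [2] joined three such boxes and found chaos numerically.

Grimstead *et al.* [3] (hereafter G26) restored volume conservation to that model and compared two topologies. Their DC simulations show Arnold tongues and occasional chaos, which they attribute to border collisions at a switch of the till state. Their CC simulations show no chaos, and they suggest that a shared terminus lacks the necessary feedback.

These studies leave two questions open. The first is whether ice stream chaos can be *robust*. A numerically chaotic attractor may be replaced by a stable periodic orbit after an arbitrarily small change of parameters. The second is whether a single shared box can sustain *hyperchaos*, meaning several positive Lyapunov exponents, given that all branches communicate through one scalar signal. We answer both questions positively, for both topologies.

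Our method builds on the theory of Lorenz attractors. Their existence in the Shimizu–Morioka system was proved by Capiński *et al.* [4], using a criterion of Shilnikov (see [5]). Finding that system near a degenerate bifurcation is a strategy due to [6, 7], used recently in [9]. Persistence of Lorenz attractors under periodic perturbation is due to Turaev and Shilnikov [8], and the 1:2 resonant normal form is classical [10]. Our contribution is to construct arbitrarily many such resonances in one ice stream network, to verify the required conditions by hand, and to control the Lyapunov spectrum of the coupled system.

Section II gives the model and the theorem. Section III constructs the resonances, and Section IV deduces the theorem from them. Section V draws consequences for ice stream variability, and Section VI describes the limits of the result. The calculations are in the appendices.

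## II. The coupled ice stream model

### A. Thawed till

We use one shared box $B_0$, the *hub*, and $N$ *branches* $B_1,\dots,B_N$. Box $i$ has length $L_i$, width $W_i$, accumulation rate $a_{c,i}$ and maximum unfrozen till thickness $h_i$. Its surface temperature $T_{s,i}$ is counted positive below freezing. The widths satisfy $W_0=\sum_{n\ge1}W_n$, and we write $\beta_n=W_n/W_0$.

A box is thawed and undrained when its void ratio satisfies $e_c<e_i<w_s/h_i$, where $e_c$ and $w_s$ are the consolidation and saturation thresholds. Its thickness $H_i$ and void ratio then obey

$$
L_iW_i\dot H_i=a_{c,i}L_iW_i+Q_i^{\rm in}-Q_i,\qquad
\rho_IL_fh_i\,\dot e_i=\tau_{f,i}u_{b,i}+q_g-\frac{K_IT_{s,i}}{H_i}. \tag{1}
$$

Here $Q_i=W_iH_iu_{b,i}$ is the outflow. With Glen exponent 3,

$$
u_{b,i}=\frac{A_gW_i^4(\tau_{d,i}-\tau_{f,i})^3}{256H_i^3},\qquad
\tau_{f,i}=\tau_0\exp(-ce_i),\qquad
\tau_{d,i}=\frac{\rho_IgH_i(H_i-Z_i)}{L_i}, \tag{2}
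$$

provided the box is sliding, that is, $\tau_{d,i}>\tau_{f,i}$. The constants $\rho_I,L_f,q_g,K_I,A_g,\tau_0,c,g$ have the same meaning as in G26. We call a state *admissible* if every box is thawed, undrained and sliding. Our trajectories remain admissible, so the equations for the other till states are not needed.

### B. Divergent and convergent coupling

The inflows $Q_i^{\rm in}$ and buttressing thicknesses $Z_i$ are

$$
\begin{aligned}
\text{DC:}&\quad Q_0^{\rm in}=0,&&Q_n^{\rm in}=\beta_nQ_0,&&Z_0=\textstyle\sum_n\beta_nH_n,&&Z_n=0,\\
\text{CC:}&\quad Q_0^{\rm in}=\textstyle\sum_nQ_n,&&Q_n^{\rm in}=0,&&Z_0=0,&&Z_n=\beta_nH_0 .
\end{aligned}\tag{3}
$$

Both choices conserve volume. For $N=2$ they are exactly the DC and CC models of G26, with the boxes relabelled.

### C. Robust hyperchaos

Let $s_1(t)\ge s_2(t)\ge\cdots$ be the singular values of the linearised flow along a trajectory. Its Lyapunov exponents are $\chi_m=\liminf_{t\to\infty}t^{-1}\log s_m(t)$.

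**Theorem 1.** *There is an absolute constant $c_*>0$ with the following property. Fix any positive values of the physical constants and thresholds, either coupling in (3), and any $N\ge2$. Put $k=\lfloor N/2\rfloor$. For a non-empty open set of positive parameters $(a_{c,i},T_{s,i},h_i,L_i,W_i)$, there are a rate $\sigma>0$ and a non-empty, bounded, open, forward-invariant set $\mathcal U$ of admissible states such that:*

*(a) Every trajectory in $\mathcal U$ has more than $c_*k$ Lyapunov exponents that are at least $\sigma/6$. In particular $\chi_1>0$. Also $\chi_1\le\sigma/(2c_*)$.*

*(b) Along every trajectory in $\mathcal U$, the product $s_1\cdots s_{3k}$ grows at exponential rate at least $k\sigma$. Hence every ergodic measure in $\mathcal U$ has Kaplan–Yorke dimension greater than $3k$.*

*(c) For Lebesgue almost every initial state in $\mathcal U$, every limit measure of the time averages has Kolmogorov–Sinai entropy at least $k\sigma$.*

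*These conclusions persist under every sufficiently $C^1$-small perturbation of the equations.*

## III. Tuning the network to resonance

### A. Prescribing a steady state

We choose a steady state first and recover the physical parameters from it. Bars denote steady values. Fix the widths. For each box choose a thickness $\bar H_i$, a friction fraction $\theta_i\in(0,1)$, a rate $r_i>0$ and a number $\Lambda_i>0$. We require $\bar\zeta_i=\bar Z_i/\bar H_i<1$. Dropping the index, set $D=\rho_Ig\bar H^2(1-\bar\zeta)$ and

$$
\begin{gathered}
L=W\left[\frac{A_g(1-\theta)^3D^3}{256\,r\bar H^3}\right]^{1/4},\qquad
T_s=\frac{\bar H(q_g+\theta Dr)}{K_I},\qquad
h=\frac{c\,\theta D}{\rho_IL_f\Lambda},\\
\bar Q=r\bar HLW,\qquad a_c=\frac{\bar Q-\bar Q^{\rm in}}{LW}.
\end{gathered}\tag{4}
$$

Substitution shows that (1) has a steady state with $\bar\tau_d=D/L$, $\bar\tau_f=\theta D/L$ and $\bar u_b=rL$.

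Define $x=H/\bar H$, $p=c(e-\bar e)$, $\zeta=Z/\bar H$ and $I=(Q^{\rm in}-\bar Q^{\rm in})/\bar Q$. Then (1) is equivalent to

$$
\dot x=r(1-F+I),\qquad
\dot p=\frac{r\Lambda}{x}\left[\mathrm e^{-p}F-1+\Gamma(x-1)\right], \tag{5}
$$

where

$$
\Gamma=\frac{q_g}{\theta Dr},\qquad
F=\frac Q{\bar Q}=\frac1{(1-\theta)^3x^2}\left[\frac{x(x-\zeta)}{1-\bar\zeta}-\theta\mathrm e^{-p}\right]^3 .
$$

Appendix A checks that the choices below give positive accumulation rates and can be made admissible.

### B. The branches

Let $\nu>0$ be small. For each branch take

$$
\theta_n=\tfrac12,\qquad r_n=\nu^2\Omega_n,\qquad \Omega_n=\frac{2q_g\Lambda_n}{D_n},
$$

so that $\Lambda_n\Gamma_n=\nu^{-2}$. Write $x_n=1+\nu\xi_n$, and let a prime denote the derivative with respect to $\nu t$. Equation (5) becomes

$$
\xi_n'=\Omega_n(1-F_n+I_n),\qquad
p_n'=\Omega_n\,\frac{\xi_n+\nu\Lambda_n(\mathrm e^{-p_n}F_n-1)}{1+\nu\xi_n}. \tag{6}
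$$

The numbers $(\Lambda_n,\bar H_n)$ remain free. By (4), $\bar Q_n$ is $\nu^{3/2}$ times a smooth positive function of them. At $\nu=0$, an uncoupled branch is the Hamiltonian oscillator

$$
p'=\Omega\xi,\qquad \xi'=-\Omega\psi(p),\qquad
\psi(p)=(2-\mathrm e^{-p})^3-1=3p+\tfrac32p^2+O(p^3). \tag{7}
$$

### C. The hub

Fix a rate $\kappa>0$ and put $\delta=\nu^{1/2}$. We choose the hub so that, as $\delta\to0$, it becomes a stable linear filter. We denote its input by $J$, its output by $\Phi$ and its transfer function by $G(s)$.

*Convergent coupling.* Fix $\bar H_0$ and take $\theta_0=1/2$. Choose $r_0$ so that $\Gamma_0=10$, and set $\Lambda_0=\kappa\nu/r_0$. Write $x_0=1+\nu^{3/2}X$ and $p_0=\nu^{3/2}P$, and define

$$
J=\sum_nw_n(F_n-1),\qquad w_n=\frac{\bar Q_n}{\nu^{3/2}\bar Q_0},\qquad \Phi=X .
$$

Since $F_0=1+\nu^{3/2}(10X+3P)+O(\nu^3)$, equation (5) gives

$$
\nu X'=r_0\left[J-10X-3P+O(\delta^3)\right],\qquad P'=\kappa(20X+2P)+O(\delta^3).
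$$

The variable $X$ is fast and contracting. By Fenichel's theorem [12] there is an attracting slow manifold, with any prescribed finite smoothness in the variables and parameters. In the limit it is $X=(J-3P)/10$, on which $P'=\kappa(2J-4P)$. Therefore

$$
G(s)=\frac{s-2\kappa}{10(s+4\kappa)}. \tag{8}
$$

The hub acts on branch $n$ through $U_n=\zeta_n-\bar\zeta_n=\nu^{3/2}\bar\zeta_n\Phi$.

*Divergent coupling.* Define $\hat H$ by $\rho_Ig\hat H^2\kappa=7q_g$, and take

$$
\theta_0=\tfrac17,\qquad \bar H_0=\nu^{-1/2}\hat H,\qquad r_0=\kappa\nu^{9/2},\qquad \Lambda_0=\nu^{-7/2}.
$$

Then $\bar\zeta_0=O(\delta)$ and $\Gamma_0=\nu^{-7/2}/(1-\bar\zeta_0)$. By (4), $\bar Q_0$ is a constant multiple of $\nu^{5/2}(1-\bar\zeta_0)^{3/4}$. Write

$$
x_0=1+\nu^{3/2}X/\Gamma_0,\qquad p_0=\nu^{3/2}P,\qquad F_0=1+\nu^{3/2}\Phi .
$$

We have $\zeta_0-\bar\zeta_0=\nu^{3/2}J$, where now $J=\sum_nw_n\xi_n$ and $w_n=\beta_n\bar H_n/\hat H$. Up to smooth terms of order $\delta$,

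$$
\Phi=\tfrac12P-\tfrac72J,\qquad X'=-\kappa\Phi,\qquad P'=\kappa(\Phi-P+X).
$$

The characteristic polynomial $2s^2+\kappa s+\kappa^2$ is stable, and

$$
G(s)=-\frac{7s(s+\kappa)}{2s^2+\kappa s+\kappa^2}. \tag{9}
$$

The hub acts on branch $n$ through $U_n=I_n=\nu^{3/2}\beta_n\bar Q_0\Phi/\bar Q_n$.

In both topologies the forcing of branch $n$ thus has the form

$$
U_n=\mu v_n\Phi,\qquad \mu=\nu^{3/2}\ \text{(CC)},\qquad \mu=\nu^{5/2}\ \text{(DC)}. \tag{10}
$$

The weights $v_n$ and $w_n$ are positive and smooth up to $\delta=0$. Note that $\mu/\nu\to0$, so the coupling is weaker than the non-Hamiltonian terms in (6).

### D. Resonant pairs

Fix rationally independent frequencies $\omega_1,\dots,\omega_k>0$, and take $\kappa>2\max_j\omega_j$. We tune branch $2j-1$ to frequency $\omega_j$ and branch $2j$ to frequency $2\omega_j$. Their complex amplitudes on the centre manifold are $b_j$ and $a_j$ respectively, with normal form

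$$
a_j'=\lambda_j^aa_j+q_jb_j^2+a_j\sum_lc_{jl}|a_l|^2+\cdots,\qquad
b_j'=\lambda_j^bb_j+f_ja_jb_j^*+\cdots . \tag{11}
$$

A star denotes complex conjugation. The dots contain cubic terms involving $b$, and terms of higher degree.

**Proposition 2.** *For either coupling and all small $\nu>0$, there are values of $(\Lambda_n,\bar H_n)$ at which:*

*(i) The steady state has simple eigenvalues $\pm\mathrm i\omega_j$ and $\pm2\mathrm i\omega_j$, and all its other eigenvalues have negative real part. The map $(\Lambda_n,\bar H_n)_{n\le2k}\mapsto(\lambda^a,\lambda^b)\in\mathbb C^{2k}$ is a local diffeomorphism.*

*(ii) $\operatorname{Re}c_{jj}<0$ and $\operatorname{Im}(q_jf_j)\ne0$ for every $j$.*

*(iii) For $l\ne j$,*

$$
C_{jl}:=\frac{|f_j|^2\operatorname{Re}c_{jl}}{|f_l|^2\operatorname{Re}c_{jj}}\longrightarrow0\qquad\text{as }\nu\to0 .
$$

The proof is in Appendix B.

## IV. From resonance to robust hyperchaos

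### A. Reduction to Lorenz attractors

The Shimizu–Morioka system is

$$
\frac{d\mathsf x}{d\tau}=\mathsf y,\qquad
\frac{d\mathsf y}{d\tau}=(1-\mathsf z)\mathsf x-\gamma\mathsf y,\qquad
\frac{d\mathsf z}{d\tau}=-\alpha\mathsf z+\mathsf x^2 . \tag{12}
$$

Denote its flow by $\phi^\tau$. Capiński *et al.* [4] prove, with computer assistance, that it has a pseudohyperbolic Lorenz attractor for an open set of $\alpha,\gamma>0$. We fix such a pair and use their result in the following form. There is a compact attracting set $\mathcal A$ with a continuous invariant splitting into a line $E^s$ and a plane $E^{cu}$, and there are $C,\sigma_0>0$ such that

$$
\left|\det D\phi^\tau|_{E^{cu}}\right|\ge C\mathrm e^{3\sigma_0\tau}\qquad\text{on }\mathcal A,\ \text{for all }\tau\ge0. \tag{13}
$$

Let $Y_k$ be the vector field of $k$ uncoupled copies of (12), with variables $\mathsf u=(\mathsf x_j,\mathsf y_j,\mathsf z_j)_{j\le k}$.

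**Proposition 3.** *Fix $\nu$ as in Proposition 2. For small $\varepsilon>0$ there are parameters within $O(\varepsilon)$ of the resonance, and coordinates $(\mathsf u,\varphi)\in\mathbb R^{3k}\times\mathbb T^k$ on a finite cover of part of the centre manifold, such that in the time $\tau=\varepsilon^2\nu t$,*

$$
\frac{d\mathsf u}{d\tau}=Y_k(\mathsf u)+\mathcal C\mathsf u+O(\varepsilon),\qquad
\frac{d\varphi}{d\tau}=\varpi+O(\varepsilon).
$$

*Here $\varpi$ is a constant vector depending on $\varepsilon$, and $\mathcal C\mathsf u$ adds $-\alpha\sum_{l\ne j}C_{jl}\mathsf z_l$ to the equation for $\mathsf z_j$. On each bounded set of $\mathsf u$, the errors are estimated in $C^1$ and the corresponding states lie within $O(\varepsilon)$ of the steady state.*

The proof is in Appendix C.

### B. Persistence of the Lyapunov bounds

The next lemma, proved in Appendix D, allows for the fast phases, the coupling between pairs and the directions transverse to the centre manifold.

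**Lemma 4.** *There is $c_*>0$, and for each $k$ there are a compact neighbourhood $\mathcal V$ of $\mathcal A^k$ and a number $\Delta_k>0$, with the following property. Consider a $C^1$ system*

$$
\frac{d\mathsf u}{d\tau}=Y_k(\mathsf u)+R_1,\qquad
\frac{d\varphi}{d\tau}=\varpi+R_2,\qquad
\frac{d\eta}{d\tau}=R_3
$$

*on $\mathcal V\times\mathbb T^k\times\{|\eta|\le\rho\}$, where $\varpi$ is any constant vector. Suppose that:*

- *$\|R_1\|_{C^1}$, $\|R_2\|_{C^1}$ and $\sup\|\partial_{(\mathsf u,\varphi)}R_3\|$ are less than $\Delta_k$;*
- *the symmetric part of $\partial_\eta R_3$ is less than $-1/\Delta_k$;*
- *$\eta\cdot R_3<0$ on $|\eta|=\rho$.*

*Then the interior of the domain is forward invariant, and (a)–(c) of Theorem 1 hold there with $\sigma=\sigma_0$.*

### C. Proof of Theorem 1

By Proposition 2, we can fix $\nu$ so that $\mathcal C\mathsf u$ has $C^1$ norm below $\Delta_k/2$ on $\mathcal V$. Make the steady state admissible as in Appendix A. For small $\varepsilon$, Proposition 3 then gives the required bounds on $R_1$ and $R_2$ along the centre manifold, within the admissible states.

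Let $\eta$ be a transverse coordinate that vanishes on the centre manifold. The transverse eigenvalues are stable, so we can choose $\eta$ so that their linear block has negative definite symmetric part. In the time $\tau$ this block is multiplied by $\varepsilon^{-2}$. The second hypothesis of Lemma 4 therefore holds on $\eta=0$ for small $\varepsilon$. Fix such an $\varepsilon$.

Invariance gives $R_3=0$ and $\partial_{(\mathsf u,\varphi)}R_3=0$ on $\eta=0$. Rescaling $\eta$ by a constant makes $\partial_\eta R_1$ and $\partial_\eta R_2$ as small as we wish there, without changing $\partial_\eta R_3$. All three hypotheses now hold for sufficiently small $\rho$.

Lyapunov exponents and entropy are unchanged by smooth changes of coordinates and by finite covers. Lemma 4 therefore gives (a)–(c), with $\sigma$ equal to $\sigma_0$ converted to physical time.

Finally, the hypotheses of Lemma 4 are strict inequalities for the vector field and its first derivatives on a compact set. They persist under $C^1$-small perturbations, and in particular under all small changes of the physical parameters. $\square$

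## V. Consequences for variability in ice stream networks

### A. The role of topology

G26 observe that a shared terminus acts on both tributaries through the same thickness, and infer that it should not generate chaos. Theorem 1 shows that one shared thickness can sustain any prescribed number of positive exponents, given enough tributaries.

The feedback runs as follows. The second harmonic of the slower stream passes through the hub and forces the faster stream. The faster stream, again through the hub, excites the slower one parametrically. Appendix B shows that the limit of $q_jf_j/\mu^2$ is a non-zero real multiple of $G(2\mathrm i\omega_j)^2$. The construction therefore needs the hub to introduce a phase lag that is not a multiple of $90^\circ$. Both a reservoir and a terminus can do so.

### B. The role of switches

Equation (1) is analytic throughout $\mathcal U$, so border collisions are not necessary for chaos or hyperchaos in these models. They may still be responsible for the particular attractors computed in G26.

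### C. Implications for predictability

By part (a), no trajectory in $\mathcal U$ settles onto a stable steady or frequency-locked state. The instability is permanent, unlike the chaotic transients of [2, 3], and sufficiently small model errors cannot remove it.

By parts (a) and (c), the entropy of a typical trajectory is at least $2c_*k$ times its largest Lyapunov exponent. The largest exponent, which G26 use to measure predictability, can therefore understate the rate of information loss by a factor proportional to the number of streams.

## VI. Conclusions

We have proved that the three-box DC and CC models are robustly chaotic on open sets of parameters. With $N$ branches, both are robustly hyperchaotic once $N$ is large. The number of positive exponents grows linearly with $N$, and the Kaplan–Yorke dimension exceeds $3\lfloor N/2\rfloor$. Linear growth is the fastest possible, since the thawed model has dimension $2N+2$.

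The result establishes existence in an asymptotic regime. The branches have low accumulation, the hub has an extreme till thickness, and the oscillations are small and involve no stagnation. We do not estimate $c_*$, the size of the parameter set, or the rate $\sigma$, which depends on $N$. In particular, we make no claim about the parameter values simulated in G26.

Continuing the resonances towards those values would test how far the robust chaos extends. It also remains to decide whether typical trajectories in $\mathcal U$ have one positive exponent for each of the $k$ pairs.

## Appendix A: Admissibility of the parameters

The parameters $L_i$, $T_{s,i}$ and $h_i$ in (4) are positive. So is $a_{c,i}$ for any box without inflow. For the CC hub, $\bar Q_0^{\rm in}/\bar Q_0=O(\nu^{3/2})$. For a DC branch, $\bar Q_n^{\rm in}/\bar Q_n=O(\nu)$. Hence all accumulation rates are positive for small $\nu$. Every box slides because $\theta_i<1$.

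Two scalings take care of the thresholds.

1. Multiplying all widths by a common factor leaves (5) unchanged and divides every $\bar\tau_{f,i}$ by that factor. We use this to obtain $\bar e_i>e_c$ for all $i$.
2. Replacing every $(\bar H_i,r_i)$ by $(\ell\bar H_i,\ell^{-2}r_i)$ preserves $\Gamma_i$, $\bar\zeta_i$ and all ratios of steady fluxes, so it only rescales time in (5). It multiplies every $h_i$ by $\ell^2$. It also multiplies every $\bar\tau_{f,i}$ by a common factor, which we undo with the first scaling.

For small $\ell$ we then have $h_i\bar e_i<w_s$ as well.

## Appendix B: Verifying the resonance conditions

### 1. Reduction and tuning

We first treat $\delta$ and the coefficient $\mu$ in (10) as independent parameters. In the CC case we work on the slow manifold. The equations are then smooth in $(\delta,\mu,\Lambda_n,\bar H_n)$, to any prescribed finite order, and the origin is always a steady state. When $\mu=0$, the branches evolve independently.

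For one such branch, write $y=\mathrm e^{-p}$ and $M=(4-\bar\zeta)/(1-\bar\zeta)>0$. At $x=1$,

$$
\partial_xF=2(2-y)^2(M+y),\qquad \partial_p(yF)=2y(2-y)^2(2y-1).
$$

The divergence of (6) is therefore $\nu\Omega\mathcal D(p)+O(\nu^2)$, where

$$
\mathcal D(p)=2(2-y)^2\left[\Lambda y(2y-1)-M-y\right]. \tag{B1}
$$

At the origin the error term vanishes. Restoring the coupling, the branch eigenvalues satisfy

$$
\operatorname{Re}\lambda_n=\nu\Omega_n(\Lambda_n-M_n-1)+O(\mu),\qquad
\operatorname{Im}\lambda_n=\sqrt3\,\Omega_n+O(\delta+\mu), \tag{B2}
$$

provided the frequencies are distinct.

On the curve $\Lambda=M+1$ we have

$$
\Omega=\frac{2q_g(5-2\bar\zeta)}{\rho_Ig(\bar H-\bar Z)^2},
$$

where $\bar Z$ is fixed. This function of $\bar H>\bar Z$ has negative derivative and decreases from $\infty$ to $0$. We can therefore choose base values with

$$
\Lambda_n=M_n+1\quad(n\le2k),\qquad \sqrt3\,\Omega_{2j-1}=\omega_j,\qquad \sqrt3\,\Omega_{2j}=2\omega_j .
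$$

The map $(\Lambda_n,\bar H_n)\mapsto(\Lambda_n-M_n-1,\Omega_n)$ is non-singular at these values. If $N$ is odd, take $\Lambda_N=M_N$ and choose $\bar H_N$ so that $\sqrt3\,\Omega_N$ is rationally independent of the $\omega_j$.

At $\delta=\mu=0$ the hub is stable and the branch eigenvalues are simple and imaginary. The centre manifold theorem with parameters [13] gives an attracting invariant manifold of dimension $2N$, which is a graph over the branch variables. On it we remove all monomials of degree at most six that are non-resonant at the base values. The remaining coefficients depend smoothly on the parameters. At $\mu=0$ the normalisation is carried out branch by branch, so

$$
q_j=O(\mu),\qquad f_j=O(\mu),\qquad c_{jl}=O(\mu)\quad(l\ne j). \tag{B3}
$$

Now substitute $\mu=\delta^3$ or $\mu=\delta^5$. By (B2), the functions $\operatorname{Re}\lambda_n/\nu$ and $\operatorname{Im}\lambda_n$ are $C^1$ up to $\delta=0$, with non-singular Jacobian in $(\Lambda_n,\bar H_n)_{n\le2k}$. The implicit function theorem gives exact resonance within $O(\delta)$ of the base values, and the Jacobian stays non-singular.

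If $N$ is odd, the last branch has $\operatorname{Re}\lambda_N=-\nu\Omega_N+O(\mu)<0$. By non-resonance, the set where its amplitude vanishes is invariant through degree six. Eliminating this stable mode therefore leaves the coefficients in (11) unchanged. This proves Proposition 2(i).

### 2. Cubic coefficients

Consider an uncoupled branch with $\Lambda=M+1$. Expanding (B1),

$$
\mathcal D=2(2-y)^2(y-1)\left[\Lambda(2y+1)-1\right]=-2(3\Lambda-1)p+(3-5\Lambda)p^2+O(p^3).
$$

The energy of (7) is $E=\xi^2/2+\int_0^p\psi$. By Green's theorem, its change over one oscillation is

$$
\nu\iint\mathcal D\,d\xi\,dp+O(\nu^2),
$$

where the integral is over the interior of the unperturbed orbit.

Since $\psi=\partial_pE$, we have $\iint\psi=0$. Hence $\iint p=-\frac12\iint p^2+O(E^3)$. Also $\iint p^2=\pi E^2/(3\sqrt3)+O(E^3)$. It follows that

$$
\iint\mathcal D=(2-2\Lambda)\iint p^2+O(E^3)=-\frac{2\pi M}{3\sqrt3}E^2+O(E^3).
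$$

Normalise the complex amplitude $z$ by $p=z+z^*+\cdots$. To leading order, $E=6|z|^2$ and the period is $2\pi/(\sqrt3\,\Omega)$. The cubic Hopf coefficient therefore has real part $-\nu\Omega M+O(\nu^2)$.

This real part vanishes at $\nu=0$ for every $\Lambda$, so the $O(\delta)$ tuning changes it by $O(\nu\delta)$. The coupling changes it by $O(\mu)$. Thus

$$
\operatorname{Re}c_{jj}=-\nu\,\Omega_{2j}M_{2j}+O(\nu^{3/2})<0. \tag{B4}
$$

### 3. Quadratic coefficients

By (B3) and smoothness, $q_j=\mu(q_j^0+O(\delta))$ and $f_j=\mu(f_j^0+O(\delta))$. The numbers $q_j^0$ and $f_j^0$ are the derivatives with respect to $\mu$ at $\delta=\mu=0$, which we now compute.

The oscillator (7) takes the form $z'=\mathrm i\sqrt3\,\Omega z+O(|z|^3)$ under the substitution

$$
p=z+z^*+\tfrac16(z^2+z^{*2})-|z|^2,\qquad
\xi=\mathrm i\sqrt3\left[z-z^*+\tfrac13(z^2-z^{*2})\right]. \tag{B5}
$$

The Jacobian determinant $\partial(p,\xi)/\partial(z,z^*)$ is $-2\mathrm i\sqrt3+O(|z|^2)$. Hence

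$$
\frac{\partial z}{\partial\xi}=\frac{1-z+z^*/3}{2\mathrm i\sqrt3}+O(|z|^2).
$$

To first order, the forcing $U$ adds $\Omega\mathcal B(p)U$ to $\xi'$. Here $\mathcal B=1$ for DC, and $\mathcal B=6(2-\mathrm e^{-p})^2/(1-\bar\zeta)$ for CC. Let $b_1$ be the logarithmic derivative of $\mathcal B$ at $0$, so that $b_1=0$ for DC and $b_1=2$ for CC. The term added to $z_n'$ is

$$
-\mathrm i\mu\,g_n\Phi\left[1+(b_1-1)z_n+(b_1+\tfrac13)z_n^*+O(|z_n|^2)\right],\qquad
g_n=\frac{\Omega_nv_n\mathcal B_n(0)}{2\sqrt3}>0. \tag{B6}
$$

Branch $n$ contributes to $J$ through $\psi(p_n)$ for CC and through $\xi_n$ for DC. By (B5), this output is $o_1z_n+o_2z_n^2+\text{c.c.}+O(|z_n|^3)$, with

$$
(o_1,o_2)=(3,\,2)\quad\text{(CC)},\qquad (o_1,o_2)=(\mathrm i\sqrt3,\ \mathrm i/\sqrt3)\quad\text{(DC)}.
$$

The limiting hub is linear. On the centre manifold, through degree two, its output is therefore

$$
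\Phi=\sum_nw_n\left[o_1G(\mathrm i\sqrt3\,\Omega_n)z_n+o_2G(2\mathrm i\sqrt3\,\Omega_n)z_n^2\right]+\text{c.c.} \tag{B7}
$$

In these coordinates the uncoupled field has no quadratic terms. The $O(\mu)$ change of variables that completes the normalisation therefore does not alter resonant quadratic coefficients at order $\mu$. We can read them directly from (B6) and (B7):

$$
q_j^0=-\mathrm i\,g_{2j}w_{2j-1}\,o_2\,G(2\mathrm i\omega_j),\qquad
f_j^0=-\mathrm i\,g_{2j-1}w_{2j}\,(b_1+\tfrac13)\,o_1\,G(2\mathrm i\omega_j).
$$

Since $o_1o_2$ equals $6$ or $-1$, the product $q_j^0f_j^0$ is a non-zero real multiple of $G(2\mathrm i\omega_j)^2$.

Put $\vartheta=2\omega_j/\kappa\in(0,1)$. By (8) and (9), $G(2\mathrm i\omega_j)$ is a non-zero real multiple of

$$
\vartheta^2-8+6\mathrm i\vartheta\quad\text{(CC)},\qquad 2\vartheta^3+\mathrm i(1-\vartheta^2)\quad\text{(DC)}.
$$

In each case both the real and the imaginary part are non-zero, so $\operatorname{Im}(q_j^0f_j^0)\ne0$. Together with (B4), this proves Proposition 2(ii).

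The ratios $|f_j|/|f_l|$ have finite limits as $\nu\to0$. By (B3) and (B4), $C_{jl}=O(\mu/\nu)\to0$, which proves (iii). $\square$

## Appendix C: Scaling to the Shimizu–Morioka system

The $\omega_j$ are rationally independent, so the normal form through degree six commutes with each rotation $(a_j,b_j)\mapsto(\mathrm e^{2\mathrm i\varphi_j}a_j,\mathrm e^{\mathrm i\varphi_j}b_j)$. With $\varrho=(|a_1|^2,\dots,|a_k|^2)$, it can be written

$$
\begin{aligned}
a_j'&=a_j\mathcal P_j(\varrho)+q_jb_j^2+O(|a||b|^2+|b|^4)+O_7,\\
b_j'&=b_j\mathcal R_j(\varrho)+\mathcal S_j(\varrho)\,a_jb_j^*+O(|b|^3)+O_7 .
\end{aligned}\tag{C1}
$$

The polynomials satisfy $\mathcal P_j=\lambda_j^a+\sum_lc_{jl}\varrho_l+O(|\varrho|^2)$, $\mathcal R_j(0)=\lambda_j^b$ and $\mathcal S_j(0)=f_j$. The smooth remainder $O_7$ vanishes to seventh order and need not be symmetric.

Using the coefficients at resonance, define

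$$
\begin{gathered}
A_j=\left(\frac{\alpha}{-2\operatorname{Re}c_{jj}}\right)^{1/2},\qquad K_j=|f_j|A_j,\qquad d_j=\frac1{2K_j|f_j|},\\
\ell_j=\left(\frac{d_j|f_j|}{|\operatorname{Im}(q_jf_j)|}\right)^{1/2},\qquad \varsigma_j=\operatorname{sign}\operatorname{Im}(q_jf_j).
\end{gathered}
$$

Put $\bar\varrho=(\varepsilon^2A_l^2)_{l\le k}$, and let

$$
\tilde K_j=\varepsilon A_j|\mathcal S_j(\bar\varrho)|,\qquad
\mathcal E_j=\mathcal R_j(\bar\varrho)-\tfrac{\mathrm i}2\operatorname{Im}\mathcal P_j(\bar\varrho).
$$

Keeping $\operatorname{Im}\lambda_j^a$ fixed, we choose the parameters so that

$$
\operatorname{Re}\mathcal P_j(\bar\varrho)=0,\qquad
\mathcal E_j=-\frac{\varepsilon^2\gamma}2+\mathrm i\varsigma_j\left[\tilde K_j-\varepsilon^3\,\frac{1+\gamma^2/4}{2K_j}\right]. \tag{C2}
$$

At $\varepsilon=0$ these conditions read $\operatorname{Re}\lambda^a_j=0$ and $\lambda_j^b=\frac{\mathrm i}2\operatorname{Im}\lambda_j^a$. By Proposition 2(i) and the implicit function theorem, (C2) has a solution within $O(\varepsilon)$ of the resonance.

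Introduce coordinates by

$$
\begin{gathered}
a_j=(\varepsilon A_j-\varepsilon^3d_j\mathsf z_j)\,\mathrm e^{2\mathrm i\varphi_j},\qquad
b_j=(\mathsf p_j+\mathrm i\mathsf q_j)\exp\left[\mathrm i\left(\varphi_j+\tfrac\pi4\varsigma_j+\tfrac12\arg\mathcal S_j(\bar\varrho)\right)\right],\\
\mathsf p_j=\varepsilon^{5/2}\ell_j\mathsf x_j,\qquad
\mathsf q_j=-\varsigma_j\,\varepsilon^{7/2}\frac{\ell_j}{2K_j}\,\tilde{\mathsf y}_j,\qquad
\tilde{\mathsf y}_j=\mathsf y_j+\tfrac\gamma2\mathsf x_j .
\end{gathered}
$$

For bounded $\mathsf u$ and small $\varepsilon$, this is a local diffeomorphism that is at most $2^k$-to-one. Moreover $\varrho-\bar\varrho=O(\varepsilon^4)$ and $|b|^2/|a_j|=O(\varepsilon^4)$.

Substituting into (C1) and using (C2), with the index $j$ suppressed, gives

$$
\begin{aligned}
\varphi'&=\tfrac12\operatorname{Im}\mathcal P(\bar\varrho)+O(\varepsilon^4),\\
\mathsf p'&=-\tfrac12\varepsilon^2\gamma\,\mathsf p-2\varsigma\varepsilon K\,\mathsf q+O(\varepsilon^{11/2}),\\
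\mathsf q'&=-\tfrac12\varepsilon^2\gamma\,\mathsf q-\varsigma\varepsilon^3\left[\frac{1+\gamma^2/4}{2K}-|f|\,d\,\mathsf z\right]\mathsf p+O(\varepsilon^{13/2}),\\
|a|'&=-2\varepsilon^5A\sum_lA_ld_l\,(\operatorname{Re}c_{jl})\,\mathsf z_l-\frac{|\operatorname{Im}(qf)|}{|f|}\,\mathsf p^2+O(\varepsilon^6).
\end{aligned}
$$

The same error bounds hold for first derivatives in $(\mathsf u,\varphi)$. Indeed, the symmetric terms are rational in $\mathsf u$, with denominators $|a_j|/\varepsilon$ bounded away from zero. The remainder $O_7$ and its first derivatives in these coordinates are $O(\varepsilon^7)$.

In the time $\tau$, and up to errors $O(\varepsilon)$ in $C^1$, the last three equations become

$$
\begin{gathered}
\frac{d\mathsf x_j}{d\tau}=\tilde{\mathsf y}_j-\tfrac\gamma2\mathsf x_j,\qquad
\frac{d\tilde{\mathsf y}_j}{d\tau}=-\tfrac\gamma2\tilde{\mathsf y}_j+\left(1+\tfrac{\gamma^2}4-\mathsf z_j\right)\mathsf x_j,\\
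\frac{d\mathsf z_j}{d\tau}=\mathsf x_j^2+\sum_l2A_jA_l\frac{d_l}{d_j}(\operatorname{Re}c_{jl})\,\mathsf z_l .
\end{gathered}
$$

The first two are equivalent to the first two equations of (12). In the third, the coefficient of $\mathsf z_l$ is $-\alpha$ for $l=j$ and $-\alpha C_{jl}$ otherwise. The phase equation has a constant term and an error $O(\varepsilon^2)$. This proves Proposition 3. $\square$

## Appendix D: Lyapunov exponents of coupled Lorenz attractors

### 1. Domination in the product

A product of dominated splittings need not be dominated. We therefore compare $E^s$ and $E^{cu}$ at different points of $\mathcal A$. Below, $C$ denotes positive constants that may change from line to line.

The divergence of (12) is $-(\alpha+\gamma)$, and the angle between the two bundles is bounded below. Liouville's formula and (13) give

$$
\|D\phi^\tau|_{E^s}\|\le C\mathrm e^{-(\alpha+\gamma+3\sigma_0)\tau}. \tag{D1}
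$$

For any ergodic measure on $\mathcal A$, the two exponents on $E^{cu}$ have positive sum. We claim that both are at least $-\alpha$. There are three cases.

- The measure is not supported on an equilibrium. Then the flow direction has exponent zero. By (D1) this exponent belongs to $E^{cu}$, and the other one is positive.
- The measure is supported at the origin. The eigenvalues are $-\alpha$ and the roots of $s^2+\gamma s-1$. The only pair that can have positive sum consists of $-\alpha$ and the positive root.
- The measure is supported at $(\pm\sqrt\alpha,0,1)$. The characteristic polynomial $s(s+\gamma)(s+\alpha)+2\alpha$ has no non-negative real root. The eigenvalues on $E^{cu}$ must then be complex conjugates with positive real part.

The uniform growth rate of a continuous subadditive cocycle over a compact set is the supremum of its rates over ergodic measures [14]. Applying this to $\log\|(D\phi^\tau|_{E^{cu}})^{-1}\|$, and using $\gamma>0$, we obtain

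$$
\|(D\phi^\tau|_{E^{cu}})^{-1}\|\le C\mathrm e^{(\alpha+\gamma)\tau}. \tag{D2}
$$

### 2. Invariant cones

Over $\mathcal A^k$, let $\mathcal F$ be the sum of the $k$ planes $E^{cu}$ and the $k$ phase directions, so that $\dim\mathcal F=3k$. Let $\mathcal N$ be the sum of the $k$ lines $E^s$ and the $\eta$ directions. Write $\phi_k^\tau$ for the flow of $Y_k$, and set

$$
\mathcal M=\operatorname{diag}(D\phi_k^T,\ \mathrm{Id},\ 0).
$$

By (D1), (D2) and (13), we can fix $T$ so large that $\mathcal M$ has two properties. It maps non-zero vectors of the cone $\{|v_{\mathcal N}|\le|v_{\mathcal F}|\}$ into the interior of the cone. It also multiplies the volume of every $3k$-plane in the cone by more than $\mathrm e^{2k\sigma_0T}$.

Extend the bundles continuously. Both properties persist on a small neighbourhood $\mathcal V$ of $\mathcal A^k$. We take $\mathcal V$ to be a sublevel set of a smooth Lyapunov function for this attracting set, so that $Y_k$ points strictly inwards on its boundary. For small $\Delta_k$, the domain in Lemma 4 is then forward invariant.

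Put $L_*=1+\sigma_0+\max_{\mathcal A}\|DY_1\|$, which does not depend on $k$. Since $DY_k$ is block diagonal, the symmetric part of the full Jacobian is at most $L_*$ once $\mathcal V$ and $\Delta_k$ are small. Hence

$$
s_1(\tau)\le\mathrm e^{L_*\tau}. \tag{D3}
$$

The $\eta$ component of a tangent vector $v$ satisfies

$$
\frac{d|v_\eta|}{d\tau}\le-\frac{|v_\eta|}{\Delta_k}+\Delta_k|v|.
$$

On $[0,T]$, the other components satisfy the variational equation of $(Y_k,\varpi)$, up to errors that tend to zero with $\Delta_k$. That equation involves neither $\varphi$ nor $\varpi$. By Gronwall's inequality, the derivative of the time-$T$ map tends to $\mathcal M$ as $\Delta_k\to0$, uniformly in the initial state and in $\varpi$.

For small $\Delta_k$, the time-$T$ map therefore preserves the cone strictly and expands $3k$-volumes in it by at least $\mathrm e^{k\sigma_0T}$. Iterating,

$$
s_1(\tau)\cdots s_{3k}(\tau)\ge C\mathrm e^{k\sigma_0\tau} \tag{D4}
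$$

along every trajectory. This is conclusion (b).

### 3. Counting exponents and bounding the entropy

Set $c_*=\sigma_0/(2L_*)$ and $m=\lfloor c_*k\rfloor+1$. Then $m\le3k$ and $(m-1)L_*\le k\sigma_0/2$. By (D3) and (D4),

$$
s_m^{\,3k-m+1}\ \ge\ \frac{s_1\cdots s_{3k}}{s_1^{\,m-1}}\ \ge\ C\mathrm e^{k\sigma_0\tau/2}.
$$

Thus $\chi_m\ge\sigma_0/6$. Together with (D3), this gives (a).

The strictly invariant cone gives a dominated splitting on the maximal invariant set of the domain. Its dominating bundle $\mathcal F'$ has dimension $3k$ and lies in the cone. We apply the following result of Crovisier *et al.* [11, Corollary A.1]. If a $C^1$ diffeomorphism $f$ has an attracting set with a dominated splitting, then for Lebesgue almost every point of its basin, every limit $\mathfrak m$ of the empirical measures satisfies

$$
h_{\mathfrak m}(f)\ge\int\log\left|\det Df|_{\mathcal F'}\right|\,d\mathfrak m .
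$$

For the time-$T$ map, the right-hand side is at least $k\sigma_0T$. Each limit of the continuous-time averages is the average of such a measure over time $T$, and has the same entropy. This gives (c) and completes the proof of Lemma 4. $\square$
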